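\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Ent}{\mathscr{H}}
\newcommand{\Fis}{\mathscr{R}}
\newcommand{\Cond}{\mathscr{E}}
\newcommand{\cg}{\hat\mu}
\newcommand{\e}{\varepsilon}
\newcommand{\aLSI}{\alpha_{\mathrm{LSI}}}

\title{A short proof of the coarse-graining estimate for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous-time Markov chain can be reduced by merging its states into clusters and averaging the jump rates with the stationary measure. Hilder and Sharma bounded the error of the resulting \emph{effective dynamics} in relative entropy, assuming a log-Sobolev inequality within the clusters. We give a short proof of their theorem. The projected and the effective dynamics can be written in terms of the same stochastic matrix, after which convexity, data processing and the chain rule control the error in three lines. The argument also gives a stronger bound, which holds for all times and all initial data. Its prefactor is the largest rate of leaving a cluster divided by the log-Sobolev constant, and a four-state example shows that this is sharp.
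\end{abstract}

\section{Introduction}

Markov chains used in molecular dynamics and chemical kinetics often have far more states than one wishes to observe. It is then natural to group the states into clusters and to record only the cluster which the chain occupies. Since this projection generally destroys the Markov property, one replaces it by a Markov chain on the clusters and estimates the error.

For diffusions, Legoll and Leli\`evre~\cite{LL10} constructed such a replacement by conditional expectations and estimated its error in relative entropy (see also~\cite{DLPSS18}). Hilder and Sharma~\cite{HS24} established the corresponding result for finite Markov chains, assuming neither reversibility nor explicit scale-separation. The purpose of this article is to simplify the proof of their main theorem. Numbered statements of~\cite{HS24} are cited from its arXiv version.

\subsection{Coarse-graining and effective dynamics}

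Let $L$ be an irreducible generator on a finite set $\X$, let $\rho$ be its stationary probability measure, and let $\mu_t$ solve $\partial_t\mu_t=L^T\mu_t$, starting from a probability measure $\mu_0$. The clusters are the level sets $\Lambda_y=\xi^{-1}(y)$ of a surjective \emph{coarse-graining map} $\xi:\X\to\Y$. The marginal and the conditional measures of a probability measure $\nu$ on $\X$ are
\begin{equation*}
\xi_\#\nu(y)=\sum_{x\in\Lambda_y}\nu(x),\qquad \nu(x|y)=\frac{\nu(x)}{\xi_\#\nu(y)}\quad\text{for }x\in\Lambda_y .
\end{equation*}
The \emph{coarse-grained dynamics} is the exact projection $\cg_t\coloneqq\xi_\#\mu_t$. The \emph{effective dynamics} starts from any probability measure $\eta_0$ on $\Y$ and solves
\begin{equation}\label{eq:eff}
\partial_t\eta_t=N^T\eta_t,\qquad N(y,y')\coloneqq\sum_{x\in\Lambda_y}\sum_{x'\in\Lambda_{y'}}\rho(x|y)L(x,x').
\end{equation}
If the measures $\rho(\cdot|y)$ satisfy a log-Sobolev inequality with constant $\aLSI$, then~\cite[Theorem~3.1]{HS24} bounds the relative entropy $\Ent$ between the two dynamics by
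\begin{equation}\label{eq:intro-HS}
\Ent(\cg_t|\eta_t)\le\Ent(\cg_0|\eta_0)+\frac{C}{\sqrt{\aLSI}}\bigl[\Ent(\mu_0|\rho)-\Ent(\mu_t|\rho)\bigr]^{\frac12}.
\end{equation}
That theorem makes two claims. The bound holds for all $t>0$ with $C=C(L,N,\rho)$, and it holds for $t\in[0,T]$ with a constant $\tilde C(L,|\X|,T)$ which does not depend on $N$ or $\xi$.

The original proof separates the mismatch of the jump rates from the factor $\log(\cg_t/\eta_t)$ which multiplies it. Most of the work goes into showing that this factor is square-integrable in time. This takes polynomial lower bounds on both dynamics near $t=0$, lower bounds at intermediate times, and exponential convergence of both dynamics~\cite[Lemma~3.8, Propositions~A.1--A.3]{HS24}. We are thus led to ask:
\begin{center}
\emph{Can the coarse-graining error be controlled without estimating $\log(\cg_t/\eta_t)$?}
\end{center}

\subsection{Main results, novelty and outline of the article}

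It can. Let $\kappa$ be the largest rate at which the chain leaves a cluster. We show that the error grows at most at $\kappa$ times the relative entropy within the clusters (Lemma~\ref{lem:growth}). The log-Sobolev inequality then gives
\begin{equation}\label{eq:intro-lin}
\Ent(\cg_t|\eta_t)\le\Ent(\cg_0|\eta_0)+\frac{\kappa}{\aLSI}\bigl[\Ent(\mu_0|\rho)-\Ent(\mu_t|\rho)\bigr].
\end{equation}
Theorem~\ref{thm:main} states this bound together with~\eqref{eq:intro-HS}, the latter for all times and with an explicit constant determined by $L$ alone. It therefore contains both claims of~\cite[Theorem~3.1]{HS24}. The multiscale estimate~\cite[Theorem~4.5]{HS24} follows as well, now uniformly in time and for arbitrary initial data (Corollary~\ref{cor:eps}).

\paragraph{Novelty.}
Our contribution is the representation in Lemma~\ref{lem:K} and its use in Lemma~\ref{lem:growth}. With it we need no quantitative lower bounds on the solutions, no splitting into time regimes, no spectral theory and no Pinsker inequality. We also use nothing about the irreducibility, stationary measure or long-time behaviour of $N$. We are not aware of an earlier proof along these lines, or of an earlier statement of~\eqref{eq:intro-lin}.

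The remaining ingredients are known. Bounding the error by the conditional entropy, and that in turn by the entropy dissipation, is the strategy of~\cite{LL10}. The comparison of Fisher informations in Lemma~\ref{lem:integral}(i) is taken from the proof in~\cite{HS24}, and Lemma~\ref{lem:integral}(ii) is Doeblin's classical argument (see~\cite[Theorem~4.9]{LP17}) written for the entropy. We prove both below. Turning rates into a stochastic matrix is Jensen's uniformisation~\cite{Jen53}. Lifting with the stationary conditional measures and applying data processing is familiar from Kullback--Leibler aggregation~\cite{DMM11,GPKK15}, and is combined with uniformisation in~\cite{KADK18}. Those works study divergence rates of path laws, whereas we compare time-marginals.

There are also general bounds on the relative entropy between two evolutions, in terms of a large-deviation functional~\cite{HPST20} or of a Bregman divergence between the jump rates~\cite{LLLS25}. A bound of the second kind and the log-sum inequality would give another route to Lemma~\ref{lem:growth}, but we do not need such results. Finally, Hilder, van Meurs and Sharma~\cite{HMS26} recently proved lower bounds on log-Sobolev constants for non-stationary reference measures, and used them to obtain coarse-graining estimates in which the log-Sobolev inequality need not be assumed. Here we keep that hypothesis and shorten the passage from it to the error bound.

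\paragraph{Outline of the article.}
Section~\ref{sec:setup} recalls the basic properties of relative entropy and rewrites the two dynamics. The main theorem is proved in Section~\ref{sec:general}. Section~\ref{sec:scale} treats multiscale chains and sharpness, and Section~\ref{sec:discussion} contains closing comments. The proof of the main theorem uses neither of these last two sections.

\section{Setup and preliminaries}\label{sec:setup}

If $|\Y|=1$ the error is identically zero, so we assume $|\Y|\ge2$ throughout.

\subsection{Preliminaries and notation}

We write $\Prob(\Z)$ for the probability measures on a finite set $\Z$, and $\Prob_+(\Z)$ for the strictly positive ones. A matrix, possibly rectangular, is \emph{stochastic} if each of its rows is a probability measure. By irreducibility, all entries of $e^{tL}$ are positive when $t>0$~\cite[Theorem~3.2.1]{Nor97}. Hence $\mu_t\in\Prob_+(\X)$ for $t>0$, and the two numbers
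\begin{equation*}
\rho_*\coloneqq\min_{x\in\X}\rho(x),\qquad \delta\coloneqq\min_{x,x'\in\X}e^{L}(x,x')
\end{equation*}
lie in $(0,1)$. They depend only on $L$.

The \emph{relative entropy} of $\nu,\zeta\in\Prob(\Z)$ is
\begin{equation}\label{eq:ent}
\Ent(\nu|\zeta)\coloneqq\sum_{z:\,\nu(z)>0}\nu(z)\log\frac{\nu(z)}{\zeta(z)}\in[0,\infty].
\end{equation}
We use two textbook consequences of the log-sum inequality~\cite[Section~2.7]{CT06}.
\begin{itemize}
\item \emph{Convexity.} The map $(\nu,\zeta)\mapsto\Ent(\nu|\zeta)$ is jointly convex.
\item \emph{Data processing.} $\Ent(K^T\nu|K^T\zeta)\le\Ent(\nu|\zeta)$ for every stochastic matrix $K$.
\end{itemize}
Define the \emph{lift} $\bar\zeta\in\Prob(\X)$ of $\zeta\in\Prob(\Y)$ and the \emph{conditional entropy} of $\nu\in\Prob(\X)$ by
\begin{equation*}
\bar\zeta(x)\coloneqq\zeta(y)\rho(x|y)\quad\text{for }x\in\Lambda_y,\qquad
\Cond(\nu)\coloneqq\sum_{y:\,\xi_\#\nu(y)>0}\xi_\#\nu(y)\,\Ent\bigl(\nu(\cdot|y)\big|\rho(\cdot|y)\bigr).
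\end{equation*}
Splitting the logarithm in~\eqref{eq:ent} gives the \emph{chain rule}
\begin{equation}\label{eq:chain}
\Ent(\nu|\bar\zeta)=\Ent(\xi_\#\nu|\zeta)+\Cond(\nu).
\end{equation}
The lift of $\xi_\#\rho$ is $\rho$, so $\Cond(\nu)=\Ent(\nu|\rho)-\Ent(\xi_\#\nu|\xi_\#\rho)$. In particular $\Cond$ is continuous and
\begin{equation}\label{eq:trivial}
0\le\Cond(\nu)\le\Ent(\nu|\rho)\le\log(1/\rho_*).
\end{equation}

For $\nu,\zeta\in\Prob_+(\Z)$ and a matrix $M$ with non-negative off-diagonal entries, the \emph{Fisher information} is
\begin{equation}\label{eq:Fisher}
\Fis_M(\nu|\zeta)\coloneqq\sum_{z\ne z'}\nu(z)M(z,z')\Bigl[\frac{\ell(z')}{\ell(z)}-1-\log\frac{\ell(z')}{\ell(z)}\Bigr],\qquad\ell=\frac\nu\zeta .
\end{equation}
Every summand is non-negative, and as in~\cite[Remark~3.3]{HS24} the diagonal of $M$ plays no role. For $t>0$ and $\ell=\mu_t/\rho$ we have the usual dissipation identity
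\begin{equation}\label{eq:dissipation}
\frac{d}{dt}\Ent(\mu_t|\rho)=\sum_{x\ne x'}\mu_t(x)L(x,x')\log\frac{\ell(x')}{\ell(x)}=-\Fis_L(\mu_t|\rho),
\end{equation}
because the terms of~\eqref{eq:Fisher} without a logarithm add up to $\sum_x\rho(x)(L\ell)(x)=0$.

\subsection{Coarse-grained and effective dynamics}

The largest rate of leaving a cluster is
\begin{equation}\label{eq:kappa}
\kappa\coloneqq\max_{x\in\X}\sum_{x'\notin\Lambda_{\xi(x)}}L(x,x').
\end{equation}
It is positive by irreducibility, and it is at most $\max_x|L(x,x)|$. The next lemma expresses both dynamics through one stochastic matrix, which acts on $\mu_t$ in the first case and on the lift $\bar\eta_t$ in the second.

\begin{lem}\label{lem:K}
There is a stochastic matrix $K\in\mathbb R^{|\X|\times|\Y|}$ such that
\begin{equation}\label{eq:K}
\partial_t\cg_t=\kappa\,(K^T\mu_t-\cg_t),\qquad \partial_t\eta_t=\kappa\,(K^T\bar\eta_t-\eta_t).
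\end{equation}
\end{lem}
\begin{proof}
Set $K(x,y)\coloneqq\mathbf 1_{\{\xi(x)=y\}}+\kappa^{-1}\sum_{x'\in\Lambda_y}L(x,x')$. The rows of $K$ sum to one. In row $x$, the entries with $y\ne\xi(x)$ are non-negative and, by~\eqref{eq:kappa}, sum to at most one. So $K$ is stochastic. By construction, $\xi_\#(L^T\nu)=\kappa(K^T\nu-\xi_\#\nu)$ for every $\nu\in\Prob(\X)$. It remains to note that $\partial_t\cg_t=\xi_\#(L^T\mu_t)$, that~\eqref{eq:eff} reads $\partial_t\eta_t=\xi_\#(L^T\bar\eta_t)$, and that $\xi_\#\bar\eta_t=\eta_t$.
\end{proof}

\section{General error estimates}\label{sec:general}

The following theorem has the hypotheses of~\cite[Theorem~3.1]{HS24}.

\begin{theorem}\label{thm:main}
Write $L^y$ for the block of $L$ indexed by $\Lambda_y\times\Lambda_y$. Suppose that for some $\aLSI>0$,
\begin{equation}\label{eq:LSI}
\forall y\in\Y,\ \forall\nu\in\Prob_+(\Lambda_y):\quad\Ent\bigl(\nu|\rho(\cdot|y)\bigr)\le\frac1{\aLSI}\Fis_{L^y}\bigl(\nu|\rho(\cdot|y)\bigr).
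\end{equation}
Then for all $\mu_0\in\Prob(\X)$, $\eta_0\in\Prob(\Y)$ and $t\ge0$,
\begin{align}
\Ent(\cg_t|\eta_t)&\le\Ent(\cg_0|\eta_0)+\frac{\kappa}{\aLSI}\bigl[\Ent(\mu_0|\rho)-\Ent(\mu_t|\rho)\bigr],\label{eq:lin}\\
\Ent(\cg_t|\eta_t)&\le\Ent(\cg_0|\eta_0)+\frac{C}{\sqrt{\aLSI}}\bigl[\Ent(\mu_0|\rho)-\Ent(\mu_t|\rho)\bigr]^{\frac12},\label{eq:sqrt}
\end{align}
where $C\coloneqq\max_x|L(x,x)|\,\sqrt{\delta^{-1}\log(1/\rho_*)}$ depends only on $L$.
\end{theorem}

Since $C$ does not depend on $t$, $N$ or $\xi$, it serves as both of the constants $C$ and $\tilde C$ in~\cite[Theorem~3.1]{HS24}.

\begin{rem}
A bound of order $1/\aLSI$ is obtained in~\cite[Remark~3.2]{HS24} for strictly positive initial data on a finite time interval, and the case of an infinite interval is left open there. Estimate~\eqref{eq:lin} covers that case and removes the positivity assumption. Similarly,~\eqref{eq:sqrt} provides an explicit $\xi$-independent constant for the infinite interval, a point raised in~\cite[Remark~3.9]{HS24}.
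\end{rem}

We prepare the proof with two lemmas. The first bounds the error by the conditional entropy, and does not require~\eqref{eq:LSI}.

\begin{lem}\label{lem:growth}
For all initial data and all $t\ge0$,
\begin{equation}\label{eq:growth}
\Ent(\cg_t|\eta_t)\le\Ent(\cg_0|\eta_0)+\kappa\int_0^t\Cond(\mu_s)\,ds .
\end{equation}
\end{lem}
\begin{proof}
For fixed $\nu$, the map $\zeta\mapsto\Ent(\nu|\zeta)$ in~\eqref{eq:ent} is continuous with values in $[0,\infty]$. Both sides of~\eqref{eq:growth} are therefore continuous in $\eta_0$, and we may assume $\eta_0\in\Prob_+(\Y)$. Then $\eta_t$ remains positive, since $\partial_t\eta_t\ge-\kappa\eta_t$ by~\eqref{eq:K}. As $\cg_t$ is positive for $t>0$, the function $t\mapsto\Ent(\cg_t|\eta_t)$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$.

By~\eqref{eq:K}, the pair $p=(\cg_t,\eta_t)$ moves with velocity $\kappa(q-p)$, where $q=(K^T\mu_t,K^T\bar\eta_t)$. A convex function lies above its tangents, so the derivative of $\Ent$ at $p$ in the direction $q-p$ is at most $\Ent(q)-\Ent(p)$. Hence, for $t>0$,
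\begin{align*}
\frac d{dt}\Ent(\cg_t|\eta_t)
&\le\kappa\bigl[\Ent(K^T\mu_t|K^T\bar\eta_t)-\Ent(\cg_t|\eta_t)\bigr]&&\text{(convexity)}\\
&\le\kappa\bigl[\Ent(\mu_t|\bar\eta_t)-\Ent(\cg_t|\eta_t)\bigr]&&\text{(data processing)}\\
&=\kappa\,\Cond(\mu_t)&&\text{(chain rule~\eqref{eq:chain})}.
\end{align*}
Integration in time gives~\eqref{eq:growth}.
\end{proof}

The second lemma bounds the integral in~\eqref{eq:growth} in two ways.

\begin{lem}\label{lem:integral}
For $t\ge0$ let $I_t\coloneqq\int_0^t\Cond(\mu_s)\,ds$.
\begin{enumerate}
\item[(i)] If~\eqref{eq:LSI} holds, then $I_t\le\aLSI^{-1}\bigl[\Ent(\mu_0|\rho)-\Ent(\mu_t|\rho)\bigr]$.
\item[(ii)] In all cases, $I_t\le\delta^{-1}\log(1/\rho_*)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $s>0$. On $\Lambda_y$ the density $\mu_s(\cdot|y)/\rho(\cdot|y)$ is a constant multiple of $\mu_s/\rho$. Thus $\cg_s(y)\Fis_{L^y}(\mu_s(\cdot|y)|\rho(\cdot|y))$ consists of exactly those summands of $\Fis_L(\mu_s|\rho)$ whose two states both lie in $\Lambda_y$. The summands with states in different clusters are non-negative, so~\eqref{eq:LSI} and~\eqref{eq:dissipation} give
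\begin{equation*}
\aLSI\,\Cond(\mu_s)\le\sum_{y\in\Y}\cg_s(y)\,\Fis_{L^y}\bigl(\mu_s(\cdot|y)\big|\rho(\cdot|y)\bigr)\le\Fis_L(\mu_s|\rho)=-\frac d{ds}\Ent(\mu_s|\rho).
\end{equation*}
Now integrate, using that $s\mapsto\Ent(\mu_s|\rho)$ is continuous at $0$.

(ii) The matrix $S(x,x')\coloneqq\bigl(e^L(x,x')-\delta\rho(x')\bigr)/(1-\delta)$ is stochastic. It satisfies $S^T\rho=\rho$ and $\mu_{s+1}=\delta\rho+(1-\delta)S^T\mu_s$. Convexity and data processing give
\begin{equation*}
\Ent(\mu_{s+1}|\rho)\le(1-\delta)\,\Ent(S^T\mu_s|S^T\rho)\le(1-\delta)\,\Ent(\mu_s|\rho).
\end{equation*}
By~\eqref{eq:trivial} it follows that $\Cond(\mu_s)\le(1-\delta)^n\log(1/\rho_*)$ for $s\in[n,n+1]$. Summing over $n\ge0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inserting Lemma~\ref{lem:integral}(i) into~\eqref{eq:growth} gives~\eqref{eq:lin}. The number $I_t$ is also at most the geometric mean of its two upper bounds in Lemma~\ref{lem:integral}. Inserting this into~\eqref{eq:growth} and using $\kappa\le\max_x|L(x,x)|$ gives~\eqref{eq:sqrt}.
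\end{proof}

\begin{rem}
Lemma~\ref{lem:integral}(ii) is needed only for the square-root form on an infinite time interval. For $t\le T$ one can use $I_t\le T\log(1/\rho_*)$ from~\eqref{eq:trivial} instead, which gives~\eqref{eq:sqrt} with $T$ in place of $\delta^{-1}$.
\end{rem}

\section{Estimates with explicit scale-separation}\label{sec:scale}

Jumps inside a cluster do not contribute to $\kappa$. Estimate~\eqref{eq:lin} therefore applies directly when these jumps are accelerated. We carry this out in Section~\ref{sec:eps}, and show in Section~\ref{sec:sharp} that the result is sharp.

\subsection[Error estimates for multiscale chains]{Error estimates for multiscale chains}\label{sec:eps}

For $\e\in(0,\e_0)$ consider an irreducible generator
\begin{equation*}
L^\e=\e^{-1}Q+G.
\end{equation*}
Here $Q$ and $G$ are generators on $\X$, and $Q$ is block-diagonal with an irreducible block $Q_y$ on each $\Lambda_y$. This includes the two-cluster setting of~\cite[Section~4]{HS24}. A superscript $\e$ marks the objects associated with $L^\e$. The rate $\kappa$ in~\eqref{eq:kappa} is determined by $G$ and $\xi$, and so is independent of $\e$.

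\begin{cor}\label{cor:eps}
Suppose that for some $\aLSI>0$ and all $\e\in(0,\e_0)$, $y\in\Y$ and $\nu\in\Prob_+(\Lambda_y)$,
\begin{equation}\label{eq:LSI-eps}
\Ent\bigl(\nu|\rho^\e(\cdot|y)\bigr)\le\frac1{\aLSI}\Fis_{Q_y}\bigl(\nu|\rho^\e(\cdot|y)\bigr).
\end{equation}
Then for all initial data, all $\e\in(0,\e_0)$ and all $t\ge0$,
\begin{equation}\label{eq:eps}
\Ent(\cg^\e_t|\eta^\e_t)\le\Ent(\cg^\e_0|\eta^\e_0)+\frac{\kappa\e}{\aLSI}\bigl[\Ent(\mu^\e_0|\rho^\e)-\Ent(\mu^\e_t|\rho^\e)\bigr].
\end{equation}
Moreover, there is a constant $D=D(Q,G,\e_0)$ such that
\begin{equation}\label{eq:eps-unif}
\sup_{t\ge0}\Ent(\cg^\e_t|\eta^\e_t)\le\Ent(\cg^\e_0|\eta^\e_0)+\frac{D\e}{\aLSI}.
\end{equation}
\end{cor}
\begin{proof}
Since $\Fis_{(L^\e)^y}\ge\e^{-1}\Fis_{Q_y}$, the generator $L^\e$ satisfies~\eqref{eq:LSI} with constant $\aLSI/\e$. So~\eqref{eq:eps} is an instance of~\eqref{eq:lin}.

By~\eqref{eq:trivial}, the bound~\eqref{eq:eps-unif} follows once $\rho^\e$ is bounded below uniformly in $\e$. Stationarity at a state $x'$, multiplied by $\e$, gives
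\begin{equation*}
\rho^\e(x)Q(x,x')\le\bigl(|Q(x',x')|+\e_0|G(x',x')|\bigr)\rho^\e(x')\qquad\text{for }x\ne x'.
\end{equation*}
As each $Q_y$ is irreducible, there is thus a constant $c$, independent of $\e$, with $\xi_\#\rho^\e(y)\le c\rho^\e(x')$ for all $x'\in\Lambda_y$. Next, the stationary flux into $\Lambda_y$ equals the flux out of it. For $x\notin\Lambda_y$ and $x'\in\Lambda_y$ this gives
\begin{equation*}
\rho^\e(x)G(x,x')\le\kappa\,\xi_\#\rho^\e(y)\le c\kappa\,\rho^\e(x').
\end{equation*}
Hence $\rho^\e(x)/\rho^\e(x')$ is bounded uniformly in $\e$ whenever $L^\e(x,x')>0$. By irreducibility the same holds for every pair of states. Since $\rho^\e$ has mass one, the lower bound follows.
\end{proof}

The bracket in~\eqref{eq:eps} is non-decreasing in $t$ by~\eqref{eq:dissipation}. Taking the supremum over $[0,T]$ therefore gives the first estimate of~\cite[Theorem~4.5]{HS24}, with $\kappa$ in place of the factor $CT$ found there. The second estimate of that theorem follows from~\eqref{eq:eps-unif}. No positivity of the initial data is required, as was anticipated in~\cite[Remark~4.8]{HS24}.

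\subsection{Sharpness of the estimate}\label{sec:sharp}

Take $\X=\{0,1,2,3\}$ with clusters $\{0\}$, $\{1,2\}$ and $\{3\}$. Let the jumps $1\leftrightarrow2$ have rate $\e^{-1}$, let the jumps $0\leftrightarrow1$ and $2\leftrightarrow3$ have rate $1$, and allow no other jumps. This is the chain of~\cite[Section~4.4]{HS24} with the fast and slow rates exchanged. Its stationary measure is uniform and $\kappa=1$.

For the measure $(\frac{1+m}2,\frac{1-m}2)$ on the middle cluster, with $|m|<1$, the entropy and the Fisher information in~\eqref{eq:LSI-eps} are respectively
\begin{equation*}
\phi(m)\coloneqq\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)}\qquad\text{and}\qquad m\log\frac{1+m}{1-m}=\sum_{j\ge1}\frac{2m^{2j}}{2j-1}.
\end{equation*}
Comparing coefficients shows that~\eqref{eq:LSI-eps} holds with $\aLSI=4$.

Fix $m\in(0,1)$ and $s>0$. Start from $\mu_0=(0,\frac{1+m}2,\frac{1-m}2,0)$ and $\eta_0=\cg_0$. Uniformly in $r\in[0,s]$,
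\begin{equation*}
\mu^\e_{\e r}=e^{r(Q+\e G)^T}\mu_0=\Bigl(0,\frac{1+me^{-2r}}2,\frac{1-me^{-2r}}2,0\Bigr)+O(\e).
\end{equation*}
At time $t=\e s$, the bracket in~\eqref{eq:eps} therefore tends to $\phi(m)-\phi(me^{-2s})$ as $\e\to0$. Integrating the fluxes into the two outer states, and writing $m_s\coloneqq m(1-e^{-2s})/(2s)$, we find
\begin{align*}
\cg^\e_{\e s}&=\Bigl(\e s\,\frac{1+m_s}2,\ 1-\e s,\ \e s\,\frac{1-m_s}2\Bigr)+O(\e^2),&
\eta^\e_{\e s}&=\Bigl(\frac{\e s}2,\ 1-\e s,\ \frac{\e s}2\Bigr)+O(\e^2).
\end{align*}
Thus $\Ent(\cg^\e_{\e s}|\eta^\e_{\e s})=\e s\,\phi(m_s)+O(\e^2)$, so the order $\e$ in~\eqref{eq:eps-unif} is attained. As $\e\to0$, the ratio of the left-hand side of~\eqref{eq:eps} to its right-hand side converges to
\begin{equation*}
\frac{4s\,\phi(m_s)}{\phi(m)-\phi(me^{-2s})}\ \xrightarrow{\,m\to0\,}\ \frac{\tanh s}{s}\ \xrightarrow{\,s\to0\,}\ 1 .
\end{equation*}
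Consequently there is no $\theta<1$ for which~\eqref{eq:lin} or~\eqref{eq:eps} holds in general with $\theta\kappa$ in place of $\kappa$.

\section{Conclusion and discussion}\label{sec:discussion}

We have derived the coarse-graining estimate of~\cite{HS24} from elementary properties of relative entropy, along with a sharp version that is linear in the dissipated entropy. We close with two comments.

\textbf{Interpreting the constant.} The prefactor $\kappa/\aLSI$ compares the rate of leaving a cluster with the log-Sobolev constant inside the clusters. It is unchanged by a rescaling of time, and it has no further dependence on the number of states or on $\rho_*$. Lower bounds on $\aLSI$, such as those of~\cite{HMS26} for irreducible blocks, can be inserted directly into~\eqref{eq:lin}.

\textbf{Comparison with diffusions.} For diffusions, the growth of the error is bounded by the conditional entropy with the help of a Talagrand inequality~\cite{LL10,DLPSS18}. The lack of this tool for jump processes is discussed in~\cite[Section~6]{HS24}. Lemma~\ref{lem:growth} achieves the same reduction without a transport inequality, because bounded exit rates allow data processing to take its place.

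\end{document}
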